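\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,enumerate,fullpage}
\def\Z{\mathbb{Z}}
\def\Hom{\mathrm{Hom}_A}
\def\End{\mathrm{End}_A}
\def\Ext{\mathrm{Ext}_A}
\def\rad{\mathrm{rad}\,}
\def\add{\mathrm{add}}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}
\def\proof{\noindent\textbf{Proof:} }
\def\qed{\quad\hfill\ensuremath{\Box}\par\medskip}

\title{A short proof of the Dynkin criterion for\\
functorially finite resolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Krebs proved that a functorially finite resolving subcategory $\Omega={}^\bot T$ is finite if and only if the left stable components of its Auslander-Reiten quiver are all of Dynkin type, and likewise for the right stable components. We give an elementary proof. Section 1 contains the definitions and a formula for the almost split sequences along the translates of a sectional subgraph. In Section 2 we sum this formula in two ways, one for each implication. In both we use that an infinite sequence of positive integers cannot be strictly concave. The individual Dynkin diagrams, loops and multiple arrows need no separate treatment.

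\section*{Introduction}

Riedtmann showed that the stable components of the Auslander-Reiten quiver of a representation finite algebra have Dynkin tree type \cite{R80}. Happel, Preiser and Ringel \cite{HPR80} derived this from Vinberg's description of Dynkin diagrams by subadditive functions \cite{V71}. Components that are stable on one side only were studied by Liu \cite{L92}, \cite{L93}.

Krebs turned Riedtmann's necessary condition into a criterion, which also applies to subcategories. He attached a graph, the left subgraph type, to each left stable component. His main theorem \cite[Theorem 4.3.6]{K15} says that a functorially finite resolving subcategory $\Omega={}^\bot T$ is finite exactly when all these graphs are Dynkin diagrams. His proof carries the theory of sectional paths, Liu's degrees and the Happel-Preiser-Ringel theorem over to subcategories. It then uses matrix computations for $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$, Riedtmann's structure theorem, the classification of graphs with a subadditive function, and separate arguments for multiple arrows and for loops.

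We know of no other proof of the whole theorem, but two of its steps have shorter counterparts in the literature. Xiao and Zhu \cite{XZ05} obtain Dynkin diagrams in triangulated categories from dimensions of Hom spaces, see also \cite{A07} and \cite{DPW15}. That argument still rests on the structure theorem and on the classification in \cite{HPR80}. In the other direction, positive additive functions can be excluded for all Dynkin types at once, since a Coxeter transformation has finite order and no non-zero fixed vector, see \cite{DR76} and \cite[Lemma 2.1]{DPW15}.

Our proof uses none of this machinery. Its starting point is formula (\ref{mesh}) for the almost split sequence ending in the $n$-th translate of a vertex $v$ of a sectional subgraph. In a finite component we apply the function of Xiao and Zhu to it and sum over $n$. The result is strictly subadditive at every vertex, which forces the subgraph to be finite and its quadratic form to be positive definite. In an infinite component of Dynkin type we would take lengths and form a weighted sum over $v$. This gives a strictly concave sequence of positive integers, which cannot exist. Besides the function of Xiao and Zhu, we borrow the summation over orbits from \cite{HPR80}. For finite graphs Lemma \ref{dynkin} is due to Vinberg, and Lemma \ref{orbits} is standard. The last step combines the count of Ext-injective modules used in \cite{K15} with Auslander's argument on finite components \cite[VI.1]{ARS95}. All these arguments are given in full. We only quote the basic properties of almost split sequences and cotilting modules, and the fact stated at the end of this introduction.

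Let $A$ be a finite-dimensional algebra over an algebraically closed field $K$. Modules are finitely generated left modules, taken up to isomorphism, and $l(X)$ is the length of $X$. Subcategories of $A$-mod are full and closed under direct sums and summands. A subcategory or a component is \textbf{finite} if it contains only finitely many indecomposable modules.

Graphs may have loops and multiple edges. We write $d_{uv}$ for the number of edges between $u$ and $v$, where a loop counts twice. The Dynkin diagrams are $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$. A finite connected graph without loops is a Dynkin diagram if and only if its Cartan matrix $C=(2\delta_{uv}-d_{uv})$ is positive definite \cite[VII.4]{ASS06}.

\section{Auslander-Reiten quivers of subcategories}

In this section we fix the setting, recall the left subgraph type and prove formula (\ref{mesh}).

\subsection{Functorially finite resolving subcategories}

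A module $X$ in a subcategory $\Omega$ is \textbf{Ext-projective} if $\Ext^1(X,\Omega)=0$ and \textbf{Ext-injective} if $\Ext^1(\Omega,X)=0$. From now on $\Omega$ is a functorially finite subcategory of $A$-mod that is closed under extensions and satisfies the following condition.
\begin{itemize}
\item[(E)] The numbers of indecomposable Ext-projective and of indecomposable Ext-injective modules in $\Omega$ are finite and equal.
\end{itemize}
This covers all the subcategories in Krebs' theorem. Indeed, by the standing convention of \cite[Section 2.1]{K15}, the functorially finite resolving subcategory considered there is
$${}^\bot T=\{X \mid \Ext^i(X,T)=0 \text{ for all } i\geq 1\}$$
for a generalized cotilting module $T$. Its Ext-projective modules are those in $\add(A)$ and its Ext-injective modules are those in $\add(T)$ \cite[Theorem 5.4]{AR91}. Moreover, $T$ and $A$ have the same number of non-isomorphic indecomposable summands \cite[Theorem 1.19]{M86}.

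Our assumptions are preserved by the duality $D=\mathrm{Hom}_K(-,K)$. Hence the dual of each statement below follows by applying it to the subcategory $D\Omega$ of $A^{op}$-mod.

\begin{Th}\label{basic} \cite[Theorem 2.4]{AS81}, \cite[2.2]{R84}
\begin{enumerate}[(a)]
\item Each indecomposable module $X$ in $\Omega$ has a minimal right almost split morphism $E(X)\to X$ and a minimal left almost split morphism $X\to E'(X)$ in $\Omega$.
\item For indecomposable $X$ and $Y$ in $\Omega$, the multiplicity $a(Y,X)$ of $Y$ as a summand of $E(X)$ equals the multiplicity of $X$ as a summand of $E'(Y)$.
\item There is a bijection $\tau=\tau_\Omega$ from the indecomposable modules in $\Omega$ that are not Ext-projective to those that are not Ext-injective. Whenever $\tau X$ is defined, we have $E'(\tau X)\cong E(X)$ and a non-split exact sequence
$$0\longrightarrow \tau X\longrightarrow E(X)\longrightarrow X\longrightarrow 0.$$
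\end{enumerate}
\end{Th}

The \textbf{Auslander-Reiten quiver} $\Gamma_\Omega$ has the indecomposable modules in $\Omega$ as vertices and $a(Y,X)$ arrows from $Y$ to $X$. Each vertex has finitely many immediate predecessors and successors. If $\tau X$ is defined, there is a path from $\tau X$ to $X$. By (b) and (c) we have
\begin{equation}\label{shift}
a(Y,X)=a(\tau X,Y)=a(\tau Y,\tau X),
\end{equation}
where each equality holds as soon as its terms are defined.

\begin{Def}
An indecomposable module $X$ in $\Omega$ is \textbf{left stable} if $\tau^nX$ is defined for all $n\geq 0$, and \textbf{periodic} if $\tau^pX=X$ for some $p\geq1$. Its \textbf{orbit} consists of those $\tau^nX$, $n\in\Z$, that are defined. The full subquiver of left stable modules is denoted by $\Gamma_l$. Its \textbf{components} are the classes of the equivalence relation generated by its arrows and by $X\sim\tau X$. Right stable modules and $\Gamma_r$ are defined dually.
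\end{Def}

\begin{Lemma}\label{orbits}
Let $\Gamma$ be a component of $\Gamma_l$.
\begin{enumerate}[(a)]
\item If a non-empty union $U$ of orbits in $\Gamma$ is closed under immediate predecessors in $\Gamma$, then $U=\Gamma$.
\item If one module in $\Gamma$ is periodic, then all are.
\item If $\Gamma$ is finite, then all its modules are periodic and none is Ext-injective.
\end{enumerate}
\end{Lemma}

\proof
(a) An arrow $X\to Y$ in $\Gamma$ gives an arrow $\tau Y\to X$, so $U$ is also closed under immediate successors in $\Gamma$.

(b) Let $\tau^pX=X$ and let $Y\to X$ be an arrow in $\Gamma$. By (\ref{shift}) all $\tau^{kp}Y$, $k\geq0$, are immediate predecessors of $X$, so two of them coincide. As $\tau$ is injective, $Y$ is periodic. Now apply (a) to the set of periodic modules.

(c) The injective map $\tau$ permutes the finite set $\Gamma$. \qed

\subsection{Sectional subgraphs}

Let $\Gamma$ be a component of $\Gamma_l$. The next two definitions come from \cite[Section 4.1]{K15}. There a module may occur several times in a sectional subgraph, and its occurrences count as different vertices. We express this by labelling the vertices with modules.

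\begin{Def}\label{sectional}
A \textbf{sectional subgraph} of $\Gamma$ is a non-empty connected quiver $\Sigma$ with a module $X_v$ in $\Gamma$ for each vertex $v$, such that
\begin{enumerate}[(i)]
\item if there is an arrow $u\to v$, then there are exactly $a(X_u,X_v)$ such arrows,
\item distinct immediate predecessors of a vertex have distinct labels, and so do distinct immediate successors,
\item $X_u\neq\tau X_{u'}$ for each path $u\to v\to u'$.
\end{enumerate}
It is \textbf{full} if it is not contained in a larger sectional subgraph. Its \textbf{type} is the underlying graph $\overline{\Sigma}$.
\end{Def}

For brevity, we call $\Sigma$ \textbf{admissible} if it is full and no path in $\Gamma_\Omega$ leads from an Ext-injective module of $\Gamma$ to one of the $X_v$.

\begin{Def}
The component $\Gamma$ is \textbf{helical} if each of its modules is reached by a path in $\Gamma_\Omega$ from an Ext-injective module of $\Gamma$. The \textbf{left subgraph type} of $\Gamma$ is $A_\infty$ if $\Gamma$ is helical, and otherwise it is the type of an admissible sectional subgraph. The \textbf{right subgraph type} of a component of $\Gamma_r$ is defined dually.
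\end{Def}

We need no uniqueness statement for the type. Our proofs work for every admissible $\Sigma$, and so they show that being Dynkin does not depend on the choice.

For $X$ in $\Gamma$ let $E_\Gamma(X)$ be obtained from $E(X)$ by deleting the indecomposable summands that are not left stable. The remaining summands lie in $\Gamma$. Sums indexed by $u\to v$ or $v\to u$ run over the arrows of $\Sigma$ that end or start in $v$.

\begin{Lemma}\label{meshlemma}
\mbox{}
\begin{enumerate}[(a)]
\item A sectional subgraph $\Sigma$ is full if and only if
\begin{equation}\label{mesh}
E_\Gamma(\tau^nX_v)\ \cong\ \bigoplus_{u\to v}\tau^nX_u\ \oplus\ \bigoplus_{v\to u}\tau^{n+1}X_u
\end{equation}
holds for $n=0$ and all vertices $v$.
\item If $\Gamma$ is not helical, then it has an admissible sectional subgraph.
\item If $\Sigma$ is admissible, then (\ref{mesh}) holds for all $n\geq0$, and $\Gamma$ is the union of the orbits of the $X_v$.
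\end{enumerate}
\end{Lemma}

\proof
(a) Let $n=0$. By Definition \ref{sectional} and (\ref{shift}), the right hand side is a direct summand of the left hand side, and each of its indecomposable summands has the same multiplicity on both sides. Suppose an indecomposable summand $Y$ of $E_\Gamma(X_v)$ is missing on the right. Then we can enlarge $\Sigma$ by a new vertex labelled $Y$ with $a(Y,X_v)$ arrows to $v$. Conversely, a larger sectional subgraph has an additional arrow at some vertex $v$ of $\Sigma$, so a summand was missing at $v$.

(b) Choose $X$ in $\Gamma$ that is not reached from an Ext-injective module of $\Gamma$. As vertices take the sequences $(Y_k,\ldots,Y_0)$ in $\Gamma$ with $Y_0=X$, $a(Y_{i+1},Y_i)>0$ and $Y_{i+2}\neq\tau Y_i$. Label such a sequence by $Y_k$ and, if $k\geq1$, draw $a(Y_k,Y_{k-1})$ arrows from it to $(Y_{k-1},\ldots,Y_0)$. This is a sectional subgraph. Each immediate predecessor of $Y_k$ in $\Gamma$ either extends the sequence or equals $\tau Y_{k-1}$, so the subgraph is full by (a). It is admissible since there is a path from each label to $X$.

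(c) Each indecomposable summand of $E_\Gamma(\tau^{n+1}X_v)$ has a path to $X_v$. So it is not Ext-injective, that is, it equals $\tau Y$ for some $Y$ in $\Gamma$. By (\ref{shift}) we therefore obtain $E_\Gamma(\tau^{n+1}X_v)$ by applying $\tau$ to each indecomposable summand of $E_\Gamma(\tau^nX_v)$. Now (\ref{mesh}) follows from (a) by induction.

Let $U$ be the union of the orbits of the $X_v$, and let $Y\to Z$ be an arrow in $\Gamma$ with $Z$ in $U$. Then $\tau^kZ=\tau^nX_v$ for some $v$ and $k,n\geq0$. By (\ref{shift}) and (\ref{mesh}) the module $\tau^kY$ lies in $U$, and hence so does $Y$. Lemma \ref{orbits}(a) gives $U=\Gamma$. \qed

\section{Finiteness of Auslander-Reiten quivers}

We first describe the Dynkin diagrams by an inequality. We then prove the criterion for a single component, and finally pass from the components to $\Omega$.

\subsection{Strictly subadditive functions}

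\begin{Lemma}\label{concave}
There is no sequence $(s_m)_{m\geq m_0}$ of positive integers with $s_{m-1}+s_{m+1}<2s_m$ for all $m>m_0$.
\end{Lemma}

\proof
The differences $s_{m+1}-s_m$ would be strictly decreasing integers. They would be at most $-1$ from some point on, and $s_m$ would become negative. \qed

\begin{Def}
A function $w$ from the vertices of a locally finite graph to the positive integers is \textbf{strictly subadditive} if $\sum_u d_{uv}w(u)<2w(v)$ for every vertex $v$.
\end{Def}

\begin{Lemma}\label{dynkin}
A connected locally finite graph has a strictly subadditive function if and only if it is a Dynkin diagram.
\end{Lemma}

\proof
Let $w$ be strictly subadditive. There are no loops, since a loop at $v$ gives $d_{vv}\geq2$. If the graph were infinite, it would contain an infinite path of distinct vertices by K\"onig's lemma, and the values of $w$ along it would contradict Lemma \ref{concave}. So the graph is finite, and all entries of $Cw$ are positive. For a real vector $x\neq0$ put $t_v=x_v/w(v)$. Then
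$$x^TCx=\sum_v w(v)\,(Cw)_v\,t_v^2+\frac12\sum_{u,v}d_{uv}\,w(u)w(v)\,(t_u-t_v)^2>0,$$
so the graph is a Dynkin diagram.

Conversely, let $C$ be positive definite. The vector $w=\det(C)\,C^{-1}(1,\ldots,1)^T$ is integral, and all entries of $Cw$ are positive. Write $w=x-y$ with non-negative vectors $x$ and $y$ of disjoint supports. Then $y^TCx\leq0$, and so
$$y^TCy=y^TCx-y^TCw\leq0.$$
Hence $y=0$. It follows that $2w(v)\geq(Cw)_v>0$ for all $v$, and $w$ is strictly subadditive. \qed

\subsection{Left stable components}

\begin{Th}\label{component}
\mbox{}
\begin{enumerate}[(a)]
\item A component $\Gamma$ of $\Gamma_l$ is finite if and only if its left subgraph type is a Dynkin diagram.
\item Dually, a component of $\Gamma_r$ is finite if and only if its right subgraph type is a Dynkin diagram.
\end{enumerate}
\end{Th}

\proof
We prove (a). A helical component contains an Ext-injective module, so it is infinite by Lemma \ref{orbits}(c), and its type $A_\infty$ is not Dynkin. We may thus assume that $\Gamma$ is not helical. Let $\Sigma$ be any admissible sectional subgraph. It is locally finite by (\ref{mesh}).

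\medskip\noindent
1. \emph{Suppose that $\Gamma$ is finite.} Let $G$ be the direct sum of the modules in $\Gamma$ and put $g(M)=\dim_K\Hom(G,M)$. For $X$ in $\Gamma$ consider the exact sequence
$$0\longrightarrow\Hom(G,\tau X)\longrightarrow\Hom(G,E(X))\longrightarrow\Hom(G,X).$$
The projection $G\to X$ is not in the image of the last map, because $E(X)\to X$ does not split. Therefore
$$g(E_\Gamma(X))\leq g(E(X))<g(X)+g(\tau X).$$
Choose $p\geq1$ such that $\tau^p$ is the identity on $\Gamma$, and put $w(v)=\sum_{n=0}^{p-1}g(\tau^nX_v)$. We add up the inequalities for $X=\tau^nX_v$, $0\leq n<p$. By (\ref{mesh}) the result is
$$\sum_{u\to v}w(u)+\sum_{v\to u}w(u)<2w(v).$$
So $w$ is strictly subadditive, and $\overline{\Sigma}$ is a Dynkin diagram by Lemma \ref{dynkin}.

\medskip\noindent
2. \emph{Suppose that $\overline{\Sigma}$ is a Dynkin diagram and that $\Gamma$ is infinite.} By Lemma \ref{meshlemma}(c) there are only finitely many orbits in $\Gamma$. So some module in $\Gamma$ is not periodic, and by Lemma \ref{orbits}(b) none is.

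We claim that $E(\tau^nX_v)=E_\Gamma(\tau^nX_v)$ for all large $n$. Let $Y$ be an immediate predecessor of $\tau^nX_v$ that is not left stable. Then $\tau^kY$ is Ext-projective for some $k\geq0$, and by (\ref{shift}) it has $\tau^{n+k}X_v$ as an immediate successor. The Ext-projective vertices have only finitely many immediate successors altogether, while $X_v,\tau X_v,\tau^2X_v,\ldots$ are pairwise distinct. This bounds $n$ and proves the claim.

Taking lengths in (\ref{mesh}) we obtain, for all $v$ and all large $n$,
\begin{equation}\label{length}
l(\tau^nX_v)+l(\tau^{n+1}X_v)=\sum_{u\to v}l(\tau^nX_u)+\sum_{v\to u}l(\tau^{n+1}X_u).
\end{equation}
A change of index removes the orientation from this equation. As $\overline{\Sigma}$ is a tree, there are integers $h(v)$ with $h(u)=h(v)+1$ for each arrow $u\to v$. For large $m$ put
$$y_m(v)=l\bigl(\tau^{\lfloor (m-h(v))/2\rfloor}X_v\bigr).$$
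For $n=\lfloor (m-1-h(v))/2\rfloor$ we have $y_m(u)=l(\tau^nX_u)$ if $u\to v$, and $y_m(u)=l(\tau^{n+1}X_u)$ if $v\to u$. So (\ref{length}) reads
$$y_{m-1}(v)+y_{m+1}(v)=\sum_u d_{uv}\,y_m(u).$$
By Lemma \ref{dynkin} there is a strictly subadditive function $w$ on $\overline{\Sigma}$. The positive integers $s_m=\sum_v w(v)y_m(v)$ then satisfy
$$s_{m-1}+s_{m+1}=\sum_u\Bigl(\sum_v d_{uv}w(v)\Bigr)y_m(u)<\sum_u2w(u)y_m(u)=2s_m$$
for all large $m$. This contradicts Lemma \ref{concave}. \qed

The following example shows why the first part uses $g$ and not the length.

\begin{Ex}
Let $A=K[x]/(x^4)$ and $\Omega=A$-mod. Then $\Gamma_l$ consists of the modules $M_i=K[x]/(x^i)$ for $i=1,2,3$, which are fixed by $\tau$, and $M_1\to M_2\to M_3$ is admissible. The lengths $1,2,3$ give an equality at the first two vertices, whereas the values $3,5,6$ of $g$ are strictly subadditive.
\end{Ex}

\subsection{The main result}

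\begin{Th}\label{main}
Let $\Omega={}^\bot T$ be a functorially finite resolving subcategory given by a generalized cotilting module $T$, or more generally any functorially finite subcategory that is closed under extensions and satisfies {\rm(E)}. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ is finite.
\item Every component of $\Gamma_l$ has a Dynkin diagram as its left subgraph type.
\item Every component of $\Gamma_r$ has a Dynkin diagram as its right subgraph type.
\end{enumerate}
\end{Th}

\proof
By duality it suffices to compare (a) and (b). Theorem \ref{component} shows that (a) implies (b). Assume (b). By the same theorem every component of $\Gamma_l$ is finite.

By Lemma \ref{orbits}(c) no Ext-injective vertex is left stable, so the orbit of each Ext-injective vertex contains an Ext-projective one. An orbit contains at most one vertex of either kind, and by (E) there are equally many of both kinds. Hence the orbit of each Ext-projective vertex contains an Ext-injective one and is therefore finite. This shows that the set $\mathcal N$ of vertices that are not left stable is finite.

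Let $A\to Q$ be a left $\Omega$-approximation, so that we can take $Q=A$ if $\Omega$ is resolving. Let $\mathcal S$ be the union of $\mathcal N$ and those components of $\Gamma_l$ that contain a summand of $Q$ or an immediate successor of a module in $\mathcal N$. Then $\mathcal S$ is finite, contains the indecomposable summands of $Q$ and is closed under immediate successors. Let $H$ be the direct sum of the modules in $\mathcal S$.

Suppose that an indecomposable module $M$ in $\Omega$ does not belong to $\mathcal S$. For $X$ in $\mathcal S$, no morphism $X\to M$ is a split monomorphism, so each one factors through $X\to E'(X)$. The components of $X\to E'(X)$ are non-isomorphisms between modules in $\mathcal S$. Thus
$$\Hom(H,M)=\Hom(H,M)\cdot\rad\End(H).$$
Since the radical is nilpotent, $\Hom(H,M)=0$ and hence $\Hom(Q,M)=0$. But there is a non-zero morphism $A\to M$, and it factors through $A\to Q$. This contradiction shows that $\mathcal S$ contains every indecomposable module in $\Omega$, so $\Omega$ is finite. \qed

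The equality in (E) was used only to show that $\mathcal N$ is finite, which is also where the proof in \cite{K15} uses it. Riedtmann's theorem is a special case of Theorem \ref{main}.

\begin{Cor}\cite{R80}
If $A$ is representation finite, then every component of its stable Auslander-Reiten quiver has Dynkin tree type.
\end{Cor}

\proof
Take $\Omega=A$-mod. All right stable modules are periodic, so the stable components are the components of $\Gamma_r$. The tree type is the type of the tree of sectional paths starting in a fixed vertex. This tree comes from the dual of the construction in Lemma \ref{meshlemma}(b), so Theorem \ref{main} applies. \qed

\end{document}
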